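\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath}

\def\gg{\mathfrak{g}}
\def\gt{\mathfrak{t}}
\def\gm{\mathfrak{m}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\Ad{{\rm Ad}}
\def\tr{{\rm tr\,}}
\def\Div{{\rm div\,}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\title{Local Rigidity of Pointwise Taut Metrics\\ on Compact Simple Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Terng and Thorbergsson conjectured that a compact pointwise taut Riemannian
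manifold with the homotopy type of a compact symmetric space is symmetric.
We prove the local form of this conjecture for all compact simple Lie
groups of rank at least two: a pointwise taut metric close enough to a
bi-invariant metric is isometric to a bi-invariant metric.  No
symmetry of the metric is assumed.  In particular Gorodski's question on
left invariant metrics whose conjugate points have even multiplicity has
a positive answer near the bi-invariant metrics, in every rank.  The
global statements are not proved here.  The main step shows that a function
on a generic adjoint orbit is affine if no linear perturbation of it has a
nondegenerate critical point of odd index; type $G_2$ is treated separately.
\end{abstract}

\section{Introduction}\label{sec1}

Let $G$ be a compact connected Lie group and let $g$ be any Riemannian metric
on $G$, invariant or not.  The path spaces of $G$ have homology only in even
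degrees.  By the Morse index theorem, the following conditions on $g$ are therefore
equivalent.
\begin{enumerate}
\item $g$ is {\sl pointwise taut}: whenever $q$ is not conjugate to $p$, the
energy is a perfect Morse function on the space of paths from $p$ to $q$.
\item Every geodesic segment has even index.
\item Every conjugate point has even multiplicity.
\item For every $p$ the Jacobian determinant of the Riemannian exponential
map $T_pG\to G$ is everywhere $\geq 0$.
\end{enumerate}
Bi-invariant metrics satisfy these conditions.  More generally Bott and
Samelson \cite{BS} proved that symmetric spaces are pointwise taut over
$\Z_2$.  Terng and Thorbergsson \cite{TT} conjectured a converse: a compact
pointwise taut manifold with the homotopy type of a compact symmetric space
is symmetric.  See also \cite{W1}.  In rank one this is closely tied to the
Blaschke conjecture \cite{B}, and for tori it is the theorem of Burago and
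Ivanov \cite{BI}.
\medskip

For Lie groups of higher rank, work so far has concerned left invariant
metrics.  Gorodski asked whether a pointwise taut left invariant metric must
be bi-invariant; see \cite{W2} for the history.  Wiesendorf showed that this
fails on $SU(2)\times SU(2)$.  For simple groups he proved it when the rank is at
most three \cite{W3}, and when right translation by the midpoint of a
shortest geodesic loop is an isometry \cite{W2}.  He has also announced the
case $Spin(8)$.
\medskip

Our main result is Theorem \ref{main}.  It says that on a compact simple
group of any rank $\geq 2$, every pointwise taut metric in a neighborhood of a
bi-invariant metric $g_0$ is isometric to a multiple of $g_0$.  The
neighborhood is taken in the space of all Riemannian metrics.
Corollary \ref{deform} concludes that $g_0$ has no nontrivial continuous
deformation through pointwise taut metrics, and Corollary \ref{left} gives
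the application to Gorodski's question.  These results are local, and the
neighborhood comes from a compactness argument.  They do not settle the
conjecture, or Gorodski's question, for metrics far from $g_0$.
\medskip

In Section \ref{sec2} we expand the Jacobian of a perturbed metric near a
family of $g_0$--geodesics with common endpoints.  Such a family is an
adjoint orbit, and the integral of the perturbation is a function $f$ on
it.  Moving the endpoint adds an arbitrary linear function to $f$, and
condition 4 restricts the Hessians of all these sums.  Wiesendorf uses
both height functions and quadratic forms on adjoint orbits
\cite[Propositions 2.3 and 3.1]{W2}, and he shows that perfection of the
quadratic form alone does not imply tautness \cite[Section 4]{W3}.  The sums
give a much stronger condition.  In Sections \ref{sec3} and \ref{sec4} we
prove that, outside type $G_2$, it forces $f$ to be affine on a generic orbit.
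\medskip

Section \ref{sec5} converts the linear part of the condition into an elliptic
estimate, and Section \ref{sec6} solves the linearized problem.  The last step
there is a variant of the zero energy problem of Michel \cite{M}, for which
see \cite{GG} and \cite{I}.  We treat it with Kostant's theory of covariants,
in the spirit of Dixmier's theorem on vector fields tangent to adjoint orbits
\cite{D}.  Section \ref{sec7} passes to the nonlinear problem by gauge
fixing and interpolation, a scheme used for boundary and marked length
rigidity in \cite{CDS} and \cite{GL}.

\section{The Jacobian Near a Family of Geodesics}\label{sec2}

From now on $G$ is compact and connected, its Lie algebra $\gg$ is simple of
rank $\geq2$, and $g_0$ is a bi-invariant metric.  We write $\langle\ ,\ \rangle$
for the inner product on $\gg$ and for its complex bilinear extension.  Fix a
maximal torus $T$ with Lie algebra $\gt$, Weyl group $W$ and root system
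$\Phi\subset\gt^*$.  Choose root vectors with
$$
[H,E_\alpha]=i\alpha(H)E_\alpha,\qquad \overline{E_\alpha}=E_{-\alpha},\qquad
\langle E_\alpha,E_{-\alpha}\rangle=1 .
$$
Then $\gg=\gt\oplus\gm$, where $\gm$ is the sum of the real root planes
$\gm_\alpha$, $\alpha>0$.  We identify symmetric bilinear forms with symmetric
operators.  Constants $c,C>0$ depend only on $(G,g_0)$ and on the Sobolev orders in use.
\medskip

Let $\nu\in\gt$ be regular and $\cO_\nu=\Ad(G)\nu$.  We view functions on
$\cO_\nu$ as right $T$--invariant functions of $b\in G$, and elements of
$\gg_\C$ act on functions on $G$ as left invariant vector fields.  The
{\sl affine} functions are the sums of constants and the functions
$\ell_w(b)=\langle w,\Ad(b)\nu\rangle$, $w\in\gg$.  For $u\in\gt$ let $D(u)$
be the operator on $\gm$ that acts on $\gm_\alpha$ as the scalar
$\alpha(u)/\alpha(\nu)$.  Note that $D(\nu)=1$.
\medskip

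Suppose that $f$ is the restriction to $\cO_\nu$ of a real function $\varphi$ on
$\gg$.  Let $S_\varphi(b)$ be the Hessian of $\varphi\circ\Ad(b)$ at $\nu$,
restricted to $\gm$.  The point $b$ is critical for $f+\ell_w$ just when the
gradient of $(\varphi+\langle w,\cdot\rangle)\circ\Ad(b)$ at $\nu$ is an element
$-u$ of $\gt$.  In that case, for $Y\in\gm$,
\begin{equation}\label{hess}
Y^2(f+\ell_w)(b)=\bigl\langle (S_\varphi(b)+D(u))[Y,\nu],[Y,\nu]\bigr\rangle .
\end{equation}
For given $b$ every $u\in\gt$ occurs, for exactly one $w$.  Also
$[E_\alpha,[E_\alpha,\nu]]=0$, so
\begin{equation}\label{spin2}
E_\alpha^2f(b)=-\alpha(\nu)^2\,S_\varphi(b)(E_\alpha,E_\alpha).
\end{equation}

Identify $T^*G$ with $G\times\gg$ by left translation and $g_0$.  The geodesic
flow of a metric $g$ has Hamiltonian $\tfrac12|\xi|^2+k(p,\xi)$, where $k$ is
quadratic in $\xi$.  We also view $k$ as a symmetric $2$--tensor, and we put
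\begin{equation}\label{kbar}
\varepsilon=\|k\|_{C^3},\qquad
\bar k(p,\xi)=\int_0^1k(p\exp t\xi,\xi)\,dt .
\end{equation}
The norm is chosen invariant under left and right translations.

\begin{proposition}\label{jac}
Let $g$ be pointwise taut.  Let $\nu\in\gt$ be regular with $\exp\nu$ central
in $G$, and set $R=1+|\nu|$ and $\eta=R^3\varepsilon$.  Let $p,b\in G$ and
$S=S_{\bar k(p,\cdot)}(b)$.  If $u\in\gt$ and $\delta:=|u|+\eta\leq c$, then
there is an operator $B$ on $\gm$ with $\|B\|\leq C\delta^2$ and
$\det(S+D(u)+B)\geq0$.
\end{proposition}

\noindent{\bf Proof.}  After a conjugation we may assume $b=1$.  The geodesic
flow of $g_0$ is $\phi_t(p,\xi)=(p\exp t\xi,\xi)$.  That of $g$ is
$\phi_t\circ\psi_t$, where $\psi_t$ is the flow of the time dependent
Hamiltonian $K=k\circ\phi_t$.  Its equations are $\dot p=p\nabla_\xi K$ and
$\dot\xi=[\xi,\nabla_\xi K]-\nabla_pK$.  Since $G$ is compact, each derivative
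of $\exp$ is bounded on all of $\gg$.  So for $|\xi|\leq R$ and $0\leq t\leq1$
this vector field has $C^2$ norm at most $C\eta$.  It follows that, on a ball of
fixed radius about $\nu$,
$$
\psi_1(p,\xi)=(p\exp x(\xi),\ \xi+y(\xi))
$$
with $\|x\|_{C^1}+\|y\|_{C^1}\leq C\eta$ and
$\|x-\nabla_\xi\bar k(p,\cdot)\|_{C^1}\leq C\eta^2$.
\medskip

Let $z=\exp\nu$ and $n(\xi)=\log(z^{-1}\exp\xi)$.  The map $n$ is defined
within a fixed distance of $\cO_\nu$, it is $\Ad(G)$--equivariant, and its
derivatives are bounded independently of $\nu$.  For small $v\in\gt$ we have
$n(\nu+v)=v$.  Hence $dn_{\nu+v}$ is the identity on $\gt$ and is
$\alpha(v)/\alpha(\nu+v)$ on $\gm_\alpha$.  In particular $dn_\nu$ is the
orthogonal projection onto $\gt$.  By equivariance, the derivative of $dn$ at
$\nu$ in a direction tangent to $\cO_\nu$ is a commutator with that projection,
so its $(\gm,\gm)$ block is zero.  Thus for small $v\in\gg$ the $(\gm,\gm)$ block
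of $dn_{\nu+v}$ is $D(v_\gt)+O(|v|^2)$.
\medskip

In the orientation preserving chart $v\mapsto pz\exp v$, the exponential
map of $g$ at $p$, as a function of the initial covector, is
$$
\Psi(\xi)=\log\bigl(\exp x(\xi)\ \exp n(\xi+y(\xi))\bigr).
$$
Take $\xi=\nu+u-y(\nu)_\gt$.  Then $\xi+y(\xi)=\nu+v$ with $v=O(\delta)$ and
$v_\gt=u+O(\delta^2)$, and
$$
d\Psi_\xi=(1+O(\delta))\,dx+(1+O(\delta))\,dn_{\nu+v}\,(1+dy)
=\begin{pmatrix}1+O(\delta)&O(\delta)\\ O(\delta)&S+D(u)+O(\delta^2)\end{pmatrix}
$$
relative to $\gg=\gt\oplus\gm$.  This matrix has determinant $\geq0$ by
condition 4 of Section \ref{sec1}.  The Schur complement of the upper left
block has the required form.\hfill$\square$

\begin{corollary}\label{quant}
Let $g$, $\nu$, $R$ and $p$ be as in {\rm Proposition \ref{jac}}, and let $f$ be
the restriction of $\bar k(p,\cdot)$ to $\cO_\nu$.  Then
$|E_\alpha^2f|\leq CR^6\varepsilon^{4/3}$ for every root $\alpha$.
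\end{corollary}

\noindent{\bf Proof.}  By (\ref{spin2}) it is enough to bound the traceless part
of the $\gm_\alpha$ block of $S$ by $C\sigma^2$, where $\sigma=\eta^{2/3}$.
We always have $\|S\|\leq C\eta/R$, and this suffices unless $R\sigma$ is
small.  So assume that $R\sigma$ is small.

Fix $u_0\in\ker\alpha$ on which no root other than $\pm\alpha$ vanishes.  Take
$u=\sigma u_0+u_1$, with $u_1\perp\ker\alpha$ chosen so that the $\gm_\alpha$ block
of $S+D(u)$ has trace zero.  Then $|u_1|\leq C\eta$ and $\|B\|\leq C\sigma^2$.
On the other root planes the eigenvalues of $D(u)$ come in pairs and have
absolute value at least $c\sigma/R$, which dominates $\|S\|+\|B\|$.  So the block of
$S+D(u)+B$ complementary to $\gm_\alpha$ has positive determinant, and its inverse
has norm at most $CR/\sigma$.  Its Schur complement therefore has determinant
$\geq0$, and it differs from the traceless part in question by
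$$
O\bigl(\sigma^2+(\eta/R+\sigma^2)^2R/\sigma\bigr)=O(\sigma^2).
$$
A traceless symmetric $2\times2$ matrix keeps a negative determinant under any
perturbation of smaller operator norm.  That gives the bound.\hfill$\square$

\section{Functions on Adjoint Orbits, I: Rank Two}\label{sec3}

In view of (\ref{hess}), the limiting form of Proposition \ref{jac} is the
following condition.  It makes sense for any compact semisimple group.

\begin{definition}\label{even}{\rm
A smooth real function $f$ on a regular orbit $\cO_\nu$ is {\bf index--even} if,
for every $w\in\gg$, the Hessian of $f+\ell_w$ has determinant $\geq0$ at every
critical point.}\hfill$\diamondsuit$
\end{definition}

We first write those Hessians in terms of root vectors.  Suppose that $b$ is
critical for $f+\ell_w$.  Let $\cH$ be the Hessian $(Y,Y')\mapsto
YY'(f+\ell_w)(b)$ on $\gm$, and let $u$ be the $\gt$--component of
$\Ad(b)^{-1}w$.  We have
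$$
E_\beta\ell_w(b)=-i\beta(\nu)\langle w,\Ad(b)E_\beta\rangle,\qquad
E_\alpha E_\beta\ell_w(b)=-i\beta(\nu)\langle w,\Ad(b)[E_\alpha,E_\beta]\rangle .
$$
Eliminating the $\gm$--component of $\Ad(b)^{-1}w$ we obtain
\begin{equation}\label{entries}
\begin{aligned}
\cH(E_\alpha,E_{-\alpha})&=E_\alpha E_{-\alpha}f(b)-\alpha(\nu)\alpha(u),\\
\cH(E_\alpha,E_\beta)&=\cS_{\alpha,\beta}f(b)\quad\text{if }\alpha+\beta\neq0,
\end{aligned}
\end{equation}
where
$$
\cS_{\alpha,\beta}=
\frac{\alpha(\nu)E_\alpha E_\beta+\beta(\nu)E_\beta E_\alpha}{\alpha(\nu)+\beta(\nu)}
\ \text{ if }\alpha+\beta\in\Phi,\qquad
\cS_{\alpha,\beta}=E_\alpha E_\beta\ \text{ otherwise.}
$$
Thus $f$ is index--even just when the real form $\cH$ given by (\ref{entries})
has determinant $\geq0$ for all $b\in G$ and $u\in\gt$.
\medskip

By a {\sl full subsystem} we mean the intersection $\Phi'$ of $\Phi$ with a
subspace of $\gt^*$.  Let $L$ be the connected semisimple subgroup with root
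system $\Phi'$.  Then $l\mapsto f(bl)$ is a function on the adjoint orbit of $L$
through the projection of $\nu$, and that orbit is regular.

\begin{lemma}\label{three}
Let $f$ be index--even.

{\rm 1.} For every full subsystem and every $b$, the function $l\mapsto f(bl)$
is index--even.

{\rm 2.} $E_\alpha^2f=0$ for every root $\alpha$.

{\rm 3.} Suppose that the rank is two.  If $\alpha$ is a root and
$0\neq u_0\in\ker\alpha$, then
\begin{equation}\label{quad}
\sum_{\beta\neq\pm\alpha}
\frac{(\cS_{\alpha,\beta}f)\,(\cS_{\alpha,-\beta}f)}{\beta(\nu)\,\beta(u_0)}=0 .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}  For 1, choose $u_0\in\gt$ annihilated by the roots in $\Phi'$
and by no others, and replace $u$ by $u+su_0$.  The leading coefficient of
$\det\cH$ in $s$ is a positive multiple of the determinant of the block belonging to
$\Phi'$.  By (\ref{entries}) that block is the form $\cH$ for $L$.

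For 2, take $\Phi'=\{\pm\alpha\}$ and choose $u$ so that the block has trace
zero.  A traceless symmetric $2\times2$ matrix of determinant $\geq0$ is zero.

For 3, take $u=su_0+u_1$, with $s$ large and $u_1$ in a fixed long interval of the
line perpendicular to $u_0$.  The block complementary to $\gm_\alpha$ has positive
determinant.  Its Schur complement differs from the $\gm_\alpha$ block by
$O(1/s)$, so it has trace zero for some $u_1$, and then it vanishes.  By 2, its
value at $(E_\alpha,E_\alpha)$ is $1/s$ times the left side of (\ref{quad}), plus
$O(1/s^2)$.\hfill$\square$
\medskip

Let $\cF$ be the space of smooth functions on $G/T$ annihilated by all the
$E_\alpha^2$.  It is stable under the left action of $G$ and the right action of
$W$.  Under the right action of the three dimensional subalgebra for $\alpha$, an
element of $\cF$ has components only in the zero weight spaces of modules of
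dimension $1$ and $3$.  On those, the reflection $s_\alpha$ acts by $1$ and $-1$, and
$-E_\alpha E_{-\alpha}$ acts by $0$ and $|\alpha|^2$.  So, as is familiar for
small representations \cite{R}, the Casimir operator is given by
\begin{equation}\label{cas}
\Omega=\sum_{\alpha>0}|\alpha|^2(1-s_\alpha)\quad\text{on }\cF .
\end{equation}
In particular $\cF$ is finite dimensional and consists of real analytic
functions.  We say that a statement holds for {\sl generic} $\nu$ if it holds
outside a proper algebraic subset of $\gt$.

\begin{proposition}\label{ranktwo}
Suppose that the root system has type $A_1\times A_1$, $A_2$ or $B_2$.  For
generic $\nu$, every index--even function on $\cO_\nu$ is affine.
\end{proposition}

\noindent{\bf Proof.}  Let $f$ be index--even, so $f\in\cF$.  By the Peter--Weyl
Theorem it is a finite sum of coefficients $w(bv)$ of irreducible modules
$V_\lambda$, with $v$ of weight zero and $w\in V_\lambda^*$.  The operators
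$\cS_{\alpha,\beta}$ act on the vector $v$.  The component of type $V_{2\lambda}$ in
$w(bv)\,w(bv')$ is $(w\cdot w)(b(v\cdot v'))$, where the dot is the Cartan
product.  The Cartan product of nonzero vectors is nonzero.

We will also use (\ref{hess}) with $u\in\R\nu$.  It shows that if a quadratic form
$h$ is index--even on $\cO_\nu$, then every conjugate $h'$ of $h$ satisfies
\begin{equation}\label{comp}
\det(h'|_\gm+s)\geq0\quad\text{for all real }s.
\end{equation}

{\sl Type $A_1\times A_1$.}  Here (\ref{quad}) says
$(E_\alpha E_\beta f)(E_\alpha E_{-\beta}f)=0$.  One factor vanishes
identically, so $f$ has no component in the tensor product of the two adjoint
modules.  The remaining components are affine.
\medskip

{\sl Type $A_2$.}  Normalize $|\alpha|^2=2$.  Then (\ref{cas}) gives
$\Omega\leq12$.  That leaves the trivial module, the adjoint module, $S^3\C^3$ and
its dual.  In $S^3\C^3$ the zero weight space is spanned by $v=e_1e_2e_3$.  Take
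$\alpha=\epsilon_1-\epsilon_2$ and $\beta=\epsilon_1-\epsilon_3$.  Up to nonzero
constants,
$$
\cS_{\alpha,\beta}\,v=e_1^3\quad\text{and}\quad
\cS_{\alpha,-\beta}\,v=\frac{\alpha(\nu)-2\beta(\nu)}{\alpha(\nu)-\beta(\nu)}\,e_1e_3^2 .
$$
The roots $\pm(\epsilon_3-\epsilon_2)$ contribute nothing to (\ref{quad}) on this module,
because $\alpha+\epsilon_3-\epsilon_2$ is not one of its weights.  So for generic
$\nu$ the component of type $S^6\C^3$ in (\ref{quad}) shows that $f$ has no
component of type $S^3\C^3$.  As $f$ is real the dual type is absent too.

Now $f$ differs by an affine function from $h(X)=\tr(BX^2)$, where
$X\in\mathfrak{su}(3)$ and $B$ is hermitian.  Suppose that $B$ is not scalar.  After a
conjugation none of its off diagonal entries is zero.  In the coordinates
$z_1=X_{23}$, $z_2=X_{31}$, $z_3=X_{12}$ on $\gm$,
$$
h={\textstyle\sum_j}\,d_j|z_j|^2+2\,{\rm Re}\,(c_3z_1z_2+c_1z_2z_3+c_2z_3z_1),
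$$
where the $c_j$ are off diagonal entries of $B$.  Rotating the $z_j$ we make all $c_j>0$.  Then
the real and imaginary parts decouple, and $h+s\sum|z_j|^2$ has determinant
$$
P(s)^2-4(c_1c_2c_3)^2,\qquad
P(s)={\textstyle\prod_j}(d_j+s)-{\textstyle\sum_j}\,c_j^2(d_j+s).
$$
The cubic $P$ has a real root, contrary to (\ref{comp}).  Thus $f$ is affine.
\medskip

{\sl Type $B_2$.}  Take the roots $\pm\epsilon_1\pm\epsilon_2$ and
$\pm\epsilon_j$, with $\epsilon_1,\epsilon_2$ orthonormal.  On irreducible
$W$--modules the right side of (\ref{cas}) takes the values $0,4,6,8,12$, and it
takes the value $12$ only on the sign character.  On $V_\lambda$ we have
$\Omega=\lambda_1(\lambda_1+3)+\lambda_2(\lambda_2+1)$.  So the possible highest
weights are $(0,0)$, $(1,0)$, $(1,1)$ and $(2,1)$.

The module $V_{(2,1)}$ is the kernel of the bracket $\Lambda^2\gg_\C\to\gg_\C$.
The element $-1$ of $W$ negates each $E_\gamma\wedge E_{-\gamma}$, so the sign
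character occurs in the zero weight space only on $\Lambda^2\gt_\C=\C v$.  Take
$\alpha=\epsilon_1+\epsilon_2$ and consider
$$
\sum_{\beta\neq\pm\alpha}
\frac{(\cS_{\alpha,\beta}v)\cdot(\cS_{\alpha,-\beta}v)}{\beta(\nu)\beta(u_0)}
\ \in\ V_{(4,2)}
$$
as a rational function of $\nu$.  The terms with $\beta$ short have poles only
along $\nu_1\nu_2=0$.  The two terms with $\beta$ long are equal, and they have a pole along
$\nu_1=\nu_2$, because $\cS_{\alpha,\pm\beta}v$ is a nonzero multiple of
$E_\alpha\wedge E_{\pm\beta}$.  So the sum is nonzero for generic $\nu$, and
(\ref{quad}) excludes the type $(2,1)$.

After subtracting an affine function, the component of type $(1,1)$ is
$\langle w,\Ad(b)\nu'\rangle$ with $0\neq\nu'\in\gt$ perpendicular to $\nu$.  Take
$\alpha=\epsilon_1$ in (\ref{quad}).  If $\beta$ is long then one of
$\alpha\pm\beta$ is not a weight of any remaining module, so that term is zero.  For
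$\beta=\pm\epsilon_2$ the type $(1,0)$ does not contribute, and
$$
\cS_{\alpha,\beta}f(b)=-i\,
\frac{\alpha(\nu)\beta(\nu')-\beta(\nu)\alpha(\nu')}{\alpha(\nu)+\beta(\nu)}\,
\langle w,\Ad(b)[E_\alpha,E_\beta]\rangle .
$$
The product of these two functions is zero, so $w=0$.

What is left of $f$, apart from a constant, is a multiple of the quadratic form
$\langle w,*(X\wedge X)\rangle$ on $\mathfrak{so}(5)=\Lambda^2\R^5$, with
$w\in\R^5$.  If it is nonzero we may scale it and conjugate it to the sum of the
Pfaffians on the indices $2345$ and $1245$.  On $\gm=\{X_{12}=X_{34}=0\}$ that sum is
$$
X_{23}X_{45}-X_{14}X_{25}+X_{24}(X_{15}-X_{35}).
$$
Its eigenvalue $1/\sqrt2$ is simple, contrary to (\ref{comp}).\hfill$\square$

\section{Functions on Adjoint Orbits, II: Arbitrary Rank}\label{sec4}

We now assemble the rank two information by a Codazzi argument.

\begin{theorem}\label{affine}
Let $\gg$ be simple, of rank $\geq2$ and not of type $G_2$.  For generic $\nu$,
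every index--even function on $\cO_\nu$ is affine.
\end{theorem}

\noindent{\bf Proof.}  There are finitely many full subsystems of rank two, and
Proposition \ref{ranktwo} applies to each of them.  By Lemma \ref{three}, for generic $\nu$ all
the corresponding functions $l\mapsto f(bl)$ are affine.  Any two roots lie in such
a subsystem.  So (\ref{entries}) gives $\cS_{\alpha,\beta}f=0$ whenever
$\alpha+\beta\neq0$.  It also shows that
$\alpha\mapsto E_\alpha E_{-\alpha}f(b)/\alpha(\nu)$ is linear on each full
subsystem of rank two.  That function is then odd and additive on $\Phi$, so it equals
$\alpha\mapsto\alpha(u)$ for a unique $u\in\gt$.  For this $u$ we have $\cH=0$.

Thus there is a smooth map $w:\cO_\nu\to\gg$ such that the first and second
derivatives of $f+\ell_{w(X)}$ vanish at $X$.  Writing $X$ also for the position
vector, we have
$$
Yf+\langle w,YX\rangle=0\quad\text{and}\quad Y'Yf+\langle w,Y'YX\rangle=0
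$$
for all vector fields $Y,Y'$ on $\cO_\nu$.  Differentiating the first identity, we
see that $dw$ takes values in the normal space.  Differentiating the second, we see that
$-\langle Y''w,Y'YX\rangle$ is the third derivative of a function whose first two
derivatives vanish.  So $\langle dw(Y''),{\rm II}(Y',Y)\rangle$ is symmetric in its
three arguments, where ${\rm II}$ is the second fundamental form of $\cO_\nu$.

At $X=\nu$ the normal space is $\gt$, and $\langle u,{\rm II}\rangle=-D(u)$.  Let
$Y''\in\gm_\alpha$ and $Y=Y'\in\gm_\beta$ with $\beta\neq\pm\alpha$.  Then
${\rm II}(Y'',Y)=0$, so $\beta(dw(Y''))=0$.  The roots other than $\pm\alpha$
span $\gt^*$, so $dw=0$ at $\nu$.  The same argument applies at every point.
Hence $w$ is constant, and so is $f+\ell_w$.\hfill$\square$

\section{An Elliptic Estimate}\label{sec5}

In this section we expand $k$ in Fourier series along the maximal flats of
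$g_0$.  Corollary \ref{quant} will then show that $k$ is close to a fixed finite
dimensional space.
\medskip

Let $\Lambda=\{\nu\in\gt\mid\exp\nu=1\}$.  A {\sl weight} is an element
$\mu\in\gt^*$ with $\mu(\Lambda)\subset2\pi\Z$.  For $a,b\in G$ and $\nu\in\gt$ put
$$
F(a,b;\nu)=k(ab^{-1},\Ad(b)\nu)={\textstyle\sum_\mu}\,F_\mu(a,b;\nu),
$$
where $F_\mu(a\exp H,b;\nu)=e^{i\mu(H)}F_\mu(a,b;\nu)$ for $H\in\gt$.  Each $F_\mu$ is
quadratic in $\nu$.  If $\nu\in\Lambda$ then
\begin{equation}\label{fourier}
\bar k(ab^{-1},\Ad(b)\nu)=\sum_{\mu(\nu)=0}F_\mu(a,b;\nu).
\end{equation}
Call $\mu$ {\sl exceptional} if $|\langle\mu,\alpha^\vee\rangle|\leq1$ for all
coroots $\alpha^\vee$.  The exceptional weights are $0$ and the minuscule weights.  They are
finite in number, and only $0$ lies in the root lattice.

\begin{lemma}\label{coef}
Let $\nu\in\Lambda$ be regular.  Suppose that for every $p$ and $\alpha$ the restriction $f$ of
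$\bar k(p,\cdot)$ to $\cO_\nu$ satisfies $|E_\alpha^2f|\leq M$.  If $\mu$ is not
exceptional and $\mu(\nu)=0$, then $\|F_\mu(\cdot,\cdot\,;\nu)\|_{L^2(G\times G)}\leq CM$.
\end{lemma}

\noindent{\bf Proof.}  Let $E'_\alpha$ and $E''_\alpha$ denote $E_\alpha$ acting in
$a$ and in $b$.  Multiplying $a$ and $b$ on the right by the same element
does not change $ab^{-1}$.  So the result of applying $(E'_\alpha+E''_\alpha)^2$ to
(\ref{fourier}) is bounded by $M$.  Neither $\mu+\alpha$ nor $\mu+2\alpha$
vanishes on $\nu$, so its component of weight $\mu+2\alpha$ in $a$ is
$(E'_\alpha)^2F_\mu$.  Choose $\alpha$ with $\langle\mu,\alpha^\vee\rangle\leq-2$.  In
every unitary representation of $SU(2)$, the square of the raising operator is
bounded below on vectors of weight $\leq-2$ by one fixed positive
constant.\hfill$\square$
\medskip

Let $\varpi=\prod_{\alpha>0}\alpha$, and let $q(\mu)=\prod(|\mu|^2-|\mu_0|^2)$, with the product
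taken over the exceptional weights $\mu_0$.  If $J:\gt^*\to\gt$ is skew symmetric, define
$$
\cD_{J,b}\,k\,(ab^{-1})=\sum_\mu q(\mu)\,\varpi(J\mu)\,F_\mu(a,b;J\mu).
$$
Multiplication by a linear function of $\mu$ is differentiation in $a$, so
$\cD_{J,b}$ is a left invariant differential operator on $G$.  Its order is at most
$d=\deg q+\deg\varpi+2$.  It depends polynomially on $J$ and $\Ad(b)$.  Hence the
$\cD_{J,b}$ span a finite dimensional space of operators, stable under left and
right translations.  Let $\cD$ be the system formed by a basis of that space.

\begin{lemma}\label{small}
There is an integer $s\geq d$ such that $\|\cD k\|_{H^{-s}}\leq C\varepsilon^{4/3}$
whenever $g$ is pointwise taut.
\end{lemma}

\noindent{\bf Proof.}  Suppose that $J$ carries weights into $\Lambda$.  Then
$\nu=J\mu$ lies in $\Lambda\cap\ker\mu$.  If $q(\mu)\varpi(J\mu)\neq0$ then $\nu$ is
regular and $\mu$ is not exceptional.  By Corollary \ref{quant} and Lemma
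\ref{coef}, the term of weight $\mu$ has norm at most
$C_J(1+|\mu|)^{d+4}\varepsilon^{4/3}$ in $L^2(G\times G)$.  The Laplacian in $a$ is
$\geq|\mu|^2$ on functions of weight $\mu$.  So for large $s$,
$$
\int_G\|\cD_{J,b}k\|_{H^{-s}}^2\,db\leq C_J\,\varepsilon^{8/3}.
$$
These maps $J$ form a lattice in the space of skew maps, and a lattice is Zariski dense.  Thus
each component of $\cD$ is a finite sum of integrals
$\int_G\chi(b)\cD_{J,b}\,db$, with $J$ in the lattice and $\chi$
continuous.\hfill$\square$

\begin{lemma}\label{elliptic}
The system $(\cD,\Div)$ on symmetric $2$--tensors has injective principal symbol.
\end{lemma}

\noindent{\bf Proof.}  Let $0\neq\zeta\in\gg$, and let $h$ be a quadratic form in the
kernel of the symbol at $\zeta$.  For $b\in G$ let $\mu\in\gt^*$ be the restriction of
$\langle\Ad(b)^{-1}\zeta,\cdot\rangle$.  Then
$|\mu|^{\deg q}\varpi(J\mu)\,h(\Ad(b)J\mu)=0$ for all skew $J$.  If $\mu\neq0$ then
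$J\mu$ runs over all of $\ker\mu$.  So $h(X)=0$ for every regular $X\perp\zeta$ whose
centralizer is not perpendicular to $\zeta$.

These $X$ form an open subset of $\zeta^\perp$.  It is not empty: by Kostant's
convexity theorem \cite{K2} the possible $\mu$ fill a polytope with interior,
so some $\mu$ is not proportional to a root, and then $\ker\mu$ contains regular
elements.  Thus $h$ vanishes on $\zeta^\perp$.  The symbol of the divergence gives
$h(\zeta,\cdot)=0$, so $h=0$.\hfill$\square$
\medskip

By elliptic theory the kernel $\cK$ of $(\cD,\Div)$ is a finite dimensional
space of smooth tensors, and it is stable under left and right translations.  If $k'$ is
$L^2$--orthogonal to $\cK$ then
$\|k'\|_{H^{d-s}}\leq C(\|\cD k'\|_{H^{-s}}+\|\Div k'\|_{H^{d-s-1}})$.
Combining this with Lemma \ref{small} we have

\begin{proposition}\label{estimate}
Let $g$ be pointwise taut, and let $k'$ be the component of $k$ orthogonal to
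$\cK$.  Then $\|k'\|_{H^{d-s}}\leq C(\varepsilon^{4/3}+\|\Div k\|_{C^0})$.
\end{proposition}

\section{The Linearized Problem}\label{sec6}

We use the following results of Kostant \cite{K1}.  Here $G_\C$ is the complex adjoint group,
$\pi$ is a finite dimensional representation of it on $V$, and $X\in\gg_\C$ is called
regular if its centralizer has minimal dimension.
\begin{enumerate}
\item[(K1)] The nonregular elements form a subvariety of codimension $3$.
\item[(K2)] There are $\dim V^T$ equivariant polynomial maps $\gg_\C\to V$ whose
values at each regular element are linearly independent.
\item[(K3)] Harmonic polynomials restrict injectively to each regular orbit.  In
particular a polynomial of degree $\leq2$ that vanishes on a regular orbit $\cO_\nu$ is a
constant multiple of $\langle X,X\rangle-|\nu|^2$.
\end{enumerate}
If $A:\gg_\C\to V$ is a polynomial map, write $A_\mu(b,\nu)$ for the component of
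weight $\mu$ in $\pi(b)^{-1}A(\Ad(b)\nu)$, where $b\in G$ and $\nu\in\gt$.

\begin{proposition}\label{division}
Suppose that $A_0=0$.  Suppose also that $A_\mu(b,\cdot)$ vanishes on $\ker\mu$ for every $b$
and every weight $\mu$ not proportional to a root.  Then $A(X)=\pi(X)U(X)$ for some
polynomial map $U:\gg_\C\to V$.
\end{proposition}

\noindent{\bf Proof.}  The hypotheses extend by analytic continuation to
$b\in G_\C$ and $\nu\in\gt_\C$.  Let $\cO=\C[\gg_\C]$ and $l=\dim V^T$.  The
maps in (K2) take values in $\ker\pi(X)$, and they span it for generic $X$.  So we have a
complex
$$
0\to\cO^l\to\cO\otimes V\ \xrightarrow{\ \pi(X)\ }\ \cO\otimes V\to\cQ\to0,
$$
where $\cQ$ is the cokernel.  It is exact.  Indeed an element of the kernel of
$\pi(X)$ is a rational combination of the maps in (K2); the coefficients are
regular on the regular set, and so they are polynomials by (K1).

Thus $\cQ$ has projective dimension $\leq2$.  On the regular set the first map is
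locally split, so there the projective dimension is $\leq1$.  By the Auslander--Buchsbaum
formula, the height of an associated prime equals the projective dimension at that
prime.  The height is therefore $\leq2$, and then by (K1) it is $\leq1$.  So to see that $A$ is zero in
$\cQ$ it suffices to solve $A=\pi(X)U$ near one point of each irreducible
hypersurface.  By faithful flatness a holomorphic local solution is enough.

Near a regular semisimple point write $X=\Ad(b)\nu$, with $b$ and $\nu$ holomorphic in
$X$.  We must divide $A_\mu(b,\nu)$ by $\mu(\nu)$.  If $\mu$ is a nonzero multiple of a
root then $\mu(\nu)\neq0$, and for all other $\mu$ the hypotheses allow the
division.

The hypersurfaces with no regular semisimple point are the components of the
discriminant.  Each contains a point $X=H+E_\alpha$, with $H$ generic in $\ker\alpha$
for some root $\alpha$.  Then $\ker\pi(X)$ is the kernel of $E_\alpha$ on the sum of the
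weight spaces $V_\mu$ with $\mu\in\R\alpha$.  These $\mu$ lie in the root lattice,
hence in $\Z\alpha$.  That sum is thus a sum of odd dimensional irreducible
$\mathfrak{sl}_2$--modules, and $\dim\ker\pi(X)=l$.  So $\pi$ has constant rank near
$X$, and $\cQ$ is locally free there.  The class of $A$ vanishes on a dense open set, so
it vanishes near $X$.\hfill$\square$
\medskip

Now we can treat the first order deformations.  For any symmetric
$2$--tensor $k$ we define $\bar k$ and the $F_\mu$ as before.

\begin{theorem}\label{linear}
Let $k\in\cK$ be real, with $\int_G\tr k=0$.  Suppose that $\bar k(p,\cdot)$ is
index--even on $\cO_\nu$, for every $p\in G$ and every regular $\nu$ with $\exp\nu$
central.  Then $k=0$.
\end{theorem}

\noindent{\bf Proof.}  The functions $A(X)=k(\cdot,X)$ lie in a finite dimensional
space $V\subset C^\infty(G)$ that is stable under the right regular representation
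$\pi$.  Note that $A_\mu(b,\nu)(a)=F_\mu(a,b;\nu)$.  If $U:\gg\to V$ is linear, then
$\pi(X)U(X)$ is the symmetrized covariant derivative of the $1$--form $U$.  It is
therefore $L^2$--orthogonal to all divergence free tensors.
\medskip

{\sl The center.}  Let $z\neq1$ be central, so $\gg$ is not of type $G_2$.  Choose a
generic $\nu$ with $\exp\nu=z$.  By Theorem \ref{affine},
$$
\int_0^1e^{t\pi(X)}A(X)\,dt=v+U(X)\quad\text{for }X\in\cO_\nu,
$$
with $v\in V$ and $U$ linear.  Apply $\pi(X)$.  We find that the polynomial
$(\pi(z)-1)A(X)-\pi(X)v-\pi(X)U(X)$ vanishes on $\cO_\nu$.  It has no constant
term, so it is zero by (K3).  Its quadratic part gives $(\pi(z)-1)A(X)=\pi(X)U(X)$.
The left side is divergence free, so it is zero.  Thus $k$ is invariant under the
center, and we may take $V$ to be a module for the adjoint group.
\medskip

{\sl The nonzero weights.}  The nonzero weights of $V$ now lie in the root lattice, so none is exceptional.  Lemma
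\ref{three}(2) and Lemma \ref{coef} give $A_\mu(b,\nu)=0$ for every regular
$\nu\in\Lambda\cap\ker\mu$.  If $\mu$ is not proportional to a root, these $\nu$ are
Zariski dense in $\ker\mu$.
\medskip

{\sl The zero weight.}  Fix $p$ and put
$$
Q(b,\nu)=F_0(pb,b;\nu)=\int_Tk(pbtb^{-1},\Ad(b)\nu)\,dt .
$$
It is quadratic in $\nu$, and $Q(bn,\nu)=Q(b,\Ad(n)\nu)$ for $n$ in the normalizer of
$T$.  For generic $\nu\in\Lambda$ no nonzero weight of $V$ vanishes on $\nu$, and then
(\ref{fourier}) shows that $Q(\cdot,\nu)$ is index--even.  So $Q(\cdot,\nu)\in\cF$ for
all $\nu$.

If $\gg$ is not of type $G_2$, Theorem \ref{affine} shows that $Q(\cdot,\nu)$ is
affine for a Zariski dense set of $\nu$.  Taking a basis $\{w_j\}$ of $\gg$ we get
\begin{equation}\label{Q}
Q(b,\nu)=Q_0(\nu)+{\textstyle\sum_j}\langle w_j,\Ad(b)\phi_j(\nu)\rangle ,
\end{equation}
where $Q_0$ is $W$--invariant, and the $\phi_j:\gt\to\gt$ are quadratic,
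$W$--equivariant, and satisfy $\phi_j(\nu)\in\R\nu$.  Then $\phi_j(\nu)$ is $\nu$ times a
$W$--invariant linear form, so $\phi_j=0$.

In type $G_2$ the $W$--module $S^2\gt$ is the sum of the trivial module and an
irreducible module of dimension two.  Reflections have trace zero on the latter, as
they do on $\gt$.  By (\ref{cas}), $\Omega$ acts on the span of the $Q(\cdot,\nu)$
with eigenvalues among $0$ and the eigenvalue of the adjoint module.  No other
irreducible $G_2$--module has those eigenvalues.  So (\ref{Q}) holds again, with
$\phi_j$ quadratic and equivariant.  Since $-1\in W$ we have $\phi_j=0$.

In all cases, then, $F_0(pb,b;\nu)=\gamma(p)|\nu|^2$ for some function $\gamma$.  By
construction $\gamma$ is constant on each coset $pbTb^{-1}$, so it is constant.  Its
integral is a multiple of $\int_G\tr k$.  Hence $A_0=0$.
\medskip

Proposition \ref{division} now gives $A(X)=\pi(X)U(X)$.  As $A$ is quadratic we may
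replace $U$ by its linear part.  Since $k$ is divergence free, $k=0$.\hfill$\square$

\section{Local Rigidity}\label{sec7}

We need Ebin's slice theorem \cite{E} in its usual affine form.  For large $m$,
every metric $g$ sufficiently close to $g_0$ in $H^m$ is isometric to a metric
$g_0+h$ with $\Div h=0$, and $h\to0$ in $H^m$ as $g\to g_0$.  The divergence is
that of $g_0$.  Multiplying by a constant close to $1$ we can also arrange that
$\int_G\tr h=0$.  These operations preserve the conditions of Section \ref{sec1}, and
the finite differentiability of $h$ does not affect Sections \ref{sec2} and \ref{sec5}.

\begin{theorem}\label{main}
Let $G$ be a compact connected Lie group whose Lie algebra is simple of rank
$\geq2$, and let $g_0$ be a bi-invariant metric on $G$.  There are an integer $m$
and a neighborhood of $g_0$, in the $C^m$ topology on all Riemannian metrics on $G$, in
which every pointwise taut metric is isometric to a constant multiple of $g_0$.
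\end{theorem}

\noindent{\bf Proof.}  Take $d$ and $s$ from Section \ref{sec5}.  Choose $m$ large
enough for the slice theorem, and so that
$\tfrac78(d-s)+\tfrac18m>3+\tfrac12\dim G$.  Interpolation and the Sobolev
embedding give
\begin{equation}\label{interp}
\|k'\|_{C^3}\leq C\,\|k'\|_{H^{d-s}}^{7/8}\,\|k'\|_{H^m}^{1/8}.
\end{equation}
Suppose that the assertion fails for this $m$.  Then there are pointwise taut metrics
$g_0+h_j$ with $h_j\neq0$, $h_j\to0$ in $H^m$, $\Div h_j=0$ and $\int_G\tr h_j=0$.
The corresponding perturbations of the Hamiltonian are $k_j=-\tfrac12h_j+O(h_j^2)$.  So
$\varepsilon_j=\|k_j\|_{C^3}$ is positive and tends to $0$, and both
$\|\Div k_j\|_{C^0}$ and $\int_G\tr k_j$ are $O(\varepsilon_j^2)$.
\medskip

Let $k'_j$ be the component of $k_j$ orthogonal to $\cK$.  It is bounded in $H^m$.
Proposition \ref{estimate} gives $\|k'_j\|_{H^{d-s}}=O(\varepsilon_j^{4/3})$, so by
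(\ref{interp})
$$
\|k'_j\|_{C^3}=O(\varepsilon_j^{7/6})=o(\varepsilon_j).
$$
Since $\cK$ is finite dimensional, a subsequence of $k_j/\varepsilon_j$ converges in
$C^3$ to some $k\in\cK$.  It satisfies $\|k\|_{C^3}=1$ and $\int_G\tr k=0$.
\medskip

Fix $p,b\in G$, an element $u\in\gt$, and a regular $\nu$ with $\exp\nu$ central.  Apply
Proposition \ref{jac} to $k_j$ and $\varepsilon_ju$.  Divide the matrix by
$\varepsilon_j$ and let $j\to\infty$.  The result is
$$
\det\bigl(S_{\bar k(p,\cdot)}(b)+D(u)\bigr)\geq0 .
$$
By (\ref{hess}) this says that $\bar k(p,\cdot)$ is index--even on $\cO_\nu$.  Theorem
\ref{linear} gives $k=0$, which is a contradiction.\hfill$\square$
\medskip

The metrics isometric to multiples of $g_0$ form a closed set, by the
Arzel\`a--Ascoli and Myers--Steenrod theorems.  Theorem \ref{main} shows that this set
is also open among the pointwise taut metrics.  Thus we have

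\begin{corollary}\label{deform}
Let $G$ and $g_0$ be as in {\rm Theorem \ref{main}}.  In a family of pointwise taut
metrics that contains $g_0$ and is connected in the $C^\infty$ topology, every metric
is isometric to a multiple of $g_0$.
\end{corollary}

Finally let $g$ be left invariant.  Ochiai and Takahashi \cite{OT} proved that the
identity component of its isometry group lies in the group generated by the left and right
translations.  If $g$ is isometric to a multiple of $g_0$ then that identity
component has dimension $2\dim G$, so it contains all right translations.  This gives

\begin{corollary}\label{left}
Let $G$ and $g_0$ be as in {\rm Theorem \ref{main}}.  A left invariant metric that is
sufficiently close to $g_0$, and whose conjugate points all have even multiplicity, is
bi-invariant.
\end{corollary}

\end{document}
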